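\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Vs}{V_d^{\rm sym}}
\newcommand{\Ws}{W_d^{\rm sym}}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newenvironment{rmk}{\medskip\noindent{\bf Remark}\hskip 5pt}{\hfill$\Box$\medskip}

\begin{document}

\title{Invariant spaces and joint spectra of Inozemtsev models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Takemura proved that the commuting operators of the $BC_N$ Inozemtsev model preserve a finite-dimensional space of symmetric polynomials when an integrality condition holds. This theorem is extended to one space for each rectangular Young diagram with $N$ boxes, and a converse is proved for irrational pair coupling.

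The action on Takemura's space is determined by means of a single Fuchsian equation of order $2N$. For repulsive couplings the same equation describes the whole joint $L^2$ spectrum, with no integrality condition. This spectrum is shown to be simple and analytic in the nome.
\end{abstract}

\maketitle

\section{Introduction}

The $BC_N$ Inozemtsev model \cite{Ino} describes $N$ quantum particles in an elliptic potential with five coupling constants $l,l_0,\dots,l_3$. Its Hamiltonian belongs to a family of $N$ commuting differential operators, which were written down by Oshima \cite{O}.

When a certain linear expression $d$ in the coupling constants is a non-negative integer, the Hamiltonian has an invariant space $\Vs$ of dimension $\binom{N+d}{N}$. This was found by Finkel, Gomez-Ullate, Gonzalez-Lopez, Rodriguez and Zhdanov \cite{FGGRZ}. The main theorem of Takemura's paper \cite{T1} states that all of Oshima's operators preserve $\Vs$. It does not say whether there are other spaces of this kind, or how the operators act on this one. Takemura also raised two analytic problems: to locate the resulting eigenvalues in the $L^2$ spectrum, and to prove that the perturbation from the trigonometric model is holomorphic for the whole commuting family. Perturbation of the Hamiltonian is treated in \cite{KT,T3}, and the cases $N=1,2$ in \cite{T2,T4}.

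We first enlarge the range of coupling constants. Every rectangular Young diagram with $N$ boxes has its own integrality condition and its own invariant space (theorem \ref{thm:rect}). The diagram with one row gives Takemura's theorem, and for a square the condition does not involve $l$. When $l\notin\Q$, these spaces contain every joint eigenfunction which has a single exponent at each half period (theorem \ref{thm:conv}).

Next we determine the action on $\Vs$. For all coupling constants, the restriction of a joint eigenfunction to a suitable line satisfies a Fuchsian equation of order $2N$, whose $N$ accessory parameters are the eigenvalues (theorem \ref{thm:ode}). The Frobenius recursion of this equation produces polynomials $G_m$ in $N$ variables. The joint eigenvalues on $\Vs$, with multiplicities, are the common zeros of $G_{d+1},\dots,G_{d+N}$. This holds outside an explicit finite set of values of $l$, which cannot be reduced. Under one more explicit condition, $\Vs$ is the regular representation of the corresponding complete intersection (theorem \ref{thm:spec}).

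Finally we drop the integrality condition. For repulsive couplings the joint $L^2$ spectrum is the spectrum of a two-point problem for the same equation, and both of Takemura's problems are solved (theorem \ref{thm:L2}).

Several ideas come from earlier work. The description of the commuting operators by local Dunkl operators is due to Etingof, Felder, Ma and Veselov \cite{EFMV}, in the framework of \cite{E}; we need a refinement of it. The passage between Calogero--Moser systems and Knizhnik--Zamolodchikov equations goes back to Matsuo \cite{Ma} and Cherednik, and rectangular diagrams play a similar role for symplectic reflection algebras in \cite{EM}. Restriction to a line was used for Jack polynomials by Kuznetsov, Mangazeev and Sklyanin \cite{KMS}. Argyres, Chalykh and L\"u \cite{ACL1} studied the classical spectral curve of the Inozemtsev model, whose residues have the same multiplicities as our exponents. They quantized curves of rank one in \cite{ACL2}; for opers in type $A$ see \cite{Ko}. The $G_m$ are analogues of the polynomials of Bender and Dunne \cite{BD}, and corollary \ref{cor:bethe} is a Heine--Stieltjes problem of higher order, of a kind similar to that in \cite{Sh}.

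Section \ref{sec:model} fixes the notation and gives the local form of the commuting operators. The new invariant spaces appear in section \ref{sec:rect}. The Fuchsian equation is derived in section \ref{sec:ode}, and it is applied to $\Vs$ in section \ref{sec:spec} and to the $L^2$ space in section \ref{sec:L2}.

\section{$BC_N$ Inozemtsev model and its commuting operators}\label{sec:model}

\subsection{Notation}

Let $\Lambda=\Z+\tau\Z$ be the period lattice of $\wp$. Put $(\omega_0,\dots,\omega_3)=(0,\frac12,-\frac{1+\tau}2,\frac\tau2)$ and $e_i=\wp(\omega_i)$ for $i=1,2,3$. The Hamiltonian is
\begin{align*}
H={}&-\sum_{j}\partial_{x_j}^2+2l(l+1)\sum_{j<k}\bigl(\wp(x_j-x_k)+\wp(x_j+x_k)\bigr)\\
&+\sum_j\sum_{i=0}^3l_i(l_i+1)\wp(x_j+\omega_i).
\end{align*}
Let $W$ be the Weyl group of type $B_N$ and $\sigma_k$ the $k$-th elementary symmetric polynomial. After multiplication by constants, Oshima's operators $P_1,\dots,P_N$ (\cite[theorem 7.2, remark 7.4]{O}, reproduced in \cite[proposition 3.1]{T1}) have the following properties. The last two are read off from the explicit formula.
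\begin{itemize}
\item They commute, they are invariant under $W\ltimes\Lambda^N$, and $H=-P_1+{\rm const}$.
\item $P_k$ has principal symbol $\sigma_k(\xi_1^2,\dots,\xi_N^2)$, is formally symmetric, and has order at most two in each variable.
\item The coefficients are real polynomials in the coupling constants, in $\wp(x_j\pm x_k)$ and $\wp(x_j+\omega_i)$, and in their derivatives.
\end{itemize}

Choose $a\in\{-l,l+1\}$ and $b_i\in\{-\frac{l_i}2,\frac{l_i+1}2\}$. We regard $a,b_0,\dots,b_3$ as independent complex numbers and call them the \emph{parameters}. Put
\begin{gather*}
b=b_0+b_1+b_2+b_3,\qquad d=-(N-1)a-b,\qquad \gamma_i=2b_i+\tfrac12,\\
\nu=\gamma_0+(N-1)a,\qquad z_j=\wp(x_j),\qquad R(z)=(z-e_1)(z-e_2)(z-e_3),\\
\Phi=\prod_{j<k}(z_j-z_k)^a\prod_{j}\prod_{i=1}^3(z_j-e_i)^{b_i},\qquad Q_k=(-4)^{-k}\,\Phi^{-1}P_k\Phi,\qquad Q_0=1.
\end{gather*}
The number $d$ is not assumed to be an integer unless we say so. By \cite[section 2]{T1}, $\Phi^{-1}H\Phi$ equals $-4\mathcal H$ plus an explicit constant, where
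\[
\mathcal H=\sum_jR(z_j)\Bigl(\partial_{z_j}^2+\Bigl(\sum_{k\ne j}\frac{2a}{z_j-z_k}+\sum_{i=1}^3\frac{\gamma_i}{z_j-e_i}\Bigr)\partial_{z_j}\Bigr)+d(d+\gamma_0-1)\sum_jz_j .
\]
For $d\in\Z_{\ge0}$, $\Vs$ is the space of symmetric polynomials of degree at most $d$ in each $z_j$, and $\Ws=\Phi\Vs$. Takemura's theorem is the inclusion $Q_k\Vs\subset\Vs$. We write $(y)_m=\Gamma(y+m)/\Gamma(y)$ for all $m\in\Z$.

\subsection{Local form of the commuting operators}

A \emph{mirror} is a hyperplane $\eta=0$, where $\eta=x_j\pm x_k-\lambda$ or $\eta=x_j-\omega_i-\lambda$ with $\lambda\in\Lambda$. Its multiplicity $g_\eta$ is $a$ in the first case and $2b_i$ in the second.

Fix $x^0\in\C^N$ and a small ball $B$ centred at $x^0$. Let $W_0$ be the group generated by the reflections $s_\eta$ in the mirrors through $x^0$. With $\eta$ running over these mirrors and $\partial_j=\partial_{x_j}$, the Dunkl operators are
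\[
D_j=\partial_j+\sum_\eta g_\eta\frac{\partial_j\eta}{\eta}(1-s_\eta).
\]
A \emph{local gauge} is a function $\Phi_*=U\prod_\eta\eta^{g_\eta}$, where $U$ is $W_0$-invariant, holomorphic and nowhere zero in $B$. We put $\tilde P_k=\Phi_*^{-1}P_k\Phi_*$. In all our examples $\log U$ is linear in the parameters.

\begin{prop}\label{prop:local}
On $W_0$-invariant functions we have
\[
\tilde P_k=\sum_{m\in\{0,1,2\}^N,\ |m|\le2k}c_m(x)D_1^{m_1}\cdots D_N^{m_N},
\]
with $c_m$ holomorphic in $B$. The function $\sum c_m(x)\xi^m$ is $W_0$-invariant, and its part of degree $2k$ in $\xi$ is $\sigma_k(\xi_1^2,\dots,\xi_N^2)$. If $\log U$ is linear in the parameters, the $c_m$ are polynomial in them.
\end{prop}

\begin{proof}
Let $\mathcal N$ be the space of differential operators which agree on invariant functions with a finite sum $\sum c_mD^m$ with holomorphic $c_m$. Let $\mathcal B$ consist of the $W_0$-invariant elements of $\mathcal N$. The principal symbol of an element of $\mathcal N$ is the top part of $\sum c_m\xi^m$. So it is holomorphic, and the $c_m$ are unique. For holomorphic $c$, the commutator $[D_j,c]$ is a combination of elements of $W_0$ with holomorphic coefficients. Hence $\mathcal N\mathcal B\subset\mathcal N$ and $\mathcal B$ is an algebra. By (\ref{eq:lap}) it contains $\tilde H=\Phi_*^{-1}H\Phi_*$.

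Let $X$ be an invariant operator of order $n$ with poles only on the mirrors, and suppose that $[\tilde H,X]\in\mathcal B$. Let $\chi(x,\xi)$ be its principal symbol. The symbol of order $n+1$ of the commutator is $-2\sum\xi_j\partial_j\chi$, so this sum is holomorphic. A pole of $\chi$ along a mirror would give it a pole of the next order. Hence $\chi$ is holomorphic. The operator $X-\chi(x,D)$, with the coefficients written on the left, has smaller order and satisfies the same hypothesis. Starting from $X=\tilde P_k$ and repeating this step, we obtain the expansion and its polynomial dependence on the parameters.

It remains to check that each step keeps the order in each variable at most two. For $I\subset\{1,\dots,N\}$, the product $\prod_{j\in I}D_j$ is a sum of terms $c(x)\bigl(\prod_{j\in K}\partial_j\bigr)w$ with $K\subset I$ and $w\in W_0$. This follows by induction on $|I|$, because a reflection occurring in $D_j$ either changes the sign of $\partial_j$ or exchanges it with some $\pm\partial_k$. If all $m_j\le2$, then $D^m$ is a product of two such operators, so it has order at most two in each variable.
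\end{proof}

Let $h_1=1,h_2,\dots,h_{|W|}$ be a homogeneous basis of the $W$-harmonic polynomials. By Chevalley's theorem they form a basis of $\C[\xi]$ over $\C[\xi]^W$, and they span the regular representation of $W$. Let $S_\eta$ be the matrix of the linear part of $s_\eta$ in this basis. We view $h_n(D)$ as an element of $\mathcal N$.

\begin{prop}\label{prop:system}
Fix eigenvalues for $\tilde P_1,\dots,\tilde P_N$. Off the mirrors, the map $f\mapsto\Psi=(h_n(D)f)_n$ identifies the local joint eigenfunctions with the solutions of an integrable $W_0$-equivariant system
\begin{equation}\label{eq:system}
{\rm d}\Psi=\Bigl(A-\sum_\eta g_\eta(1-S_\eta)\,{\rm d}\log\eta\Bigr)\Psi ,
\end{equation}
where $A$ is a matrix of holomorphic $1$-forms on $B$.
\end{prop}

\begin{proof}
By proposition \ref{prop:local} and a comparison of symbols, the operators $h_n(D)\tilde P_1^{m_1}\cdots\tilde P_N^{m_N}$ form a basis of $\mathcal N$ over the holomorphic functions. Off the mirrors they form a basis of all differential operators. Therefore the eigenvalue problem is equivalent to an integrable system for $\Psi$. Expanding $D_jh_n(D)$ in this basis gives (\ref{eq:system}).
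\end{proof}

\section{Invariant spaces for rectangular diagrams}\label{sec:rect}

Let $E$ be an irreducible representation of $\mathfrak S_N$. The group $W\ltimes\Lambda^N$ acts on $E$ through $\mathfrak S_N$. The form
\[
\theta=a\sum_{j<k}(j\,k)\,{\rm d}\log(z_j-z_k)+\sum_j\sum_{i=1}^3b_i\,{\rm d}\log(z_j-e_i)
\]
takes values in ${\rm End}\,E$ and defines a flat equivariant connection of Knizhnik--Zamolodchikov type. Let $Y$ be an invertible multivalued solution of ${\rm d}Y=Y\theta$.

The operator $\sum_{k\ne j}(j\,k)$ is diagonalizable on $E$, and its eigenvalues are the contents of the removable boxes of the diagram of $E$. If the diagram is a rectangle with $r$ rows and $s$ columns, this operator is the scalar $s-r$. In this case put
\[
d_E=-(s-r)a-b .
\]
If $d_E\in\Z$, let $V_E$ be the space of $\mathfrak S_N$-equivariant polynomial maps $F:\C^N\to E$ of degree at most $d_E$ in each $z_j$. By Schur--Weyl duality $V_E\ne0$ exactly when $d_E\ge r-1$, and then
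\[
\dim V_E=\prod_{i=1}^r\prod_{j=1}^s\frac{d_E+1+j-i}{i+j-1}.
\]
Let $W_E$ be the span of the components of the vectors $YF$ with $F\in V_E$.

\begin{thm}\label{thm:rect}
Let $N=rs$, let $E$ correspond to the rectangle with $r$ rows and $s$ columns, and assume that $d_E$ is an integer with $d_E\ge r-1$. Then $Y^{-1}P_kY$ preserves $V_E$ for $k=1,\dots,N$. Consequently every $P_k$ preserves the non-zero finite-dimensional space $W_E$.
\end{thm}

\begin{proof}
For $x^0\in\C^N$ let $u$ be the product of $z_j^{d_E}$ over those $j$ with $x_j^0\in\Lambda$. An equivariant function $F$ belongs to $V_E$ if and only if $F/u$ is holomorphic at $x^0$ for every $x^0$. The operator $Y^{-1}P_kY$ is single-valued and equivariant. So it suffices to show that $(Yu)^{-1}P_k(Yu)$ preserves the holomorphic $W_0$-equivariant germs at $x^0$. This operator is obtained from $P_k$ by replacing ${\rm d}$ with $\nabla={\rm d}+\theta+{\rm d}\log u$.

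Write $s_\eta^E$ for the action of $s_\eta$ on $E$, and $s_\eta^x$ for its action on the argument. Then
\[
\theta+{\rm d}\log u=\sum_\eta g_\eta s_\eta^E\,{\rm d}\log\eta+(\text{holomorphic}).
\]
Indeed, the residue is $a\,(j\,k)$ along $x_j\pm x_k\in\Lambda$, and it is $2b_i$ along $x_j\in\omega_i+\Lambda$ for $i\ne0$. Along $x_j\in\Lambda$ it is
\[
-2\bigl((s-r)a+b_1+b_2+b_3+d_E\bigr)=2b_0 .
\]

By proposition \ref{prop:local} with $U=1$, the operator $P_k$ agrees on invariant functions with a polynomial, with holomorphic coefficients, in the operators $\partial_j-\sum g_\eta(\partial_j\eta/\eta)s_\eta$. Since $\nabla$ is flat and equivariant, we may substitute $\nabla_j$ for $\partial_j$ and $s_\eta^Es_\eta^x$ for $s_\eta$ in this identity. These operators then become
\[
\partial_j+\sum_\eta g_\eta\frac{\partial_j\eta}{\eta}\,s_\eta^E(1-s_\eta^x)+(\text{holomorphic matrix}),
\]
and so they preserve holomorphic functions.
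\end{proof}

\begin{rmk}
For $r=1$ we have $Y=\Phi$ and $V_E=\Vs$, and we recover the theorem of \cite{T1}. The case $s=1$ gives the same theorem with $1-a$ in place of $a$. The other rectangles give further conditions. For example, if $N=r^2$, there is an invariant space for every $l$ as soon as $-b\in\Z_{\ge r-1}$.
\end{rmk}

We regard a joint eigenfunction as a multivalued function of the unordered tuple $\{z_1,\dots,z_N\}$. We call it \emph{pure} if each branch is a holomorphic function times $(z_j-e_i)^{b_i}$ near generic points of $z_j=e_i$, and a holomorphic function times $z_j^{-b_0}$ near generic points of $z_j=\infty$. Nothing is required along $z_j=z_k$. The joint eigenfunctions in $W_E$ are pure.

\begin{thm}\label{thm:conv}
Let $l\notin\Q$. A non-zero pure joint eigenfunction exists if and only if $d_E\in\Z_{\ge r-1}$ for some factorization $N=rs$. In that case every pure joint eigenfunction belongs to $W_E$.
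\end{thm}

\begin{proof}
Existence follows from theorem \ref{thm:rect}. Conversely, let $\psi\ne0$ be pure. Let $\mathcal U$ be the span of the branches of $\psi\prod_{j,i}(z_j-e_i)^{-b_i}$. It is finite-dimensional by proposition \ref{prop:system}. The monodromy around $z_j=e_i$ is trivial, so $\mathcal U$ is a representation of the braid group on $N$ strands.

Consider a generic point of a mirror of multiplicity $a$. The residue of (\ref{eq:system}) has eigenvalues $0$ and $-2a\notin\Z$. So each joint eigenfunction has the form $\eta^af_1+\eta^{-a}f_2$ with holomorphic $f_1,f_2$. The two terms, and the pieces given by the even and odd parts of $f_1$ and $f_2$, are eigenfunctions of $H$. A non-zero eigenfunction of this form has leading exponent $a$ or $1-a$. Hence $f_1$ is even and $f_2$ is odd. In terms of $y=z_j-z_k$, every element of $\mathcal U$ therefore has the form
\begin{equation}\label{eq:two}
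y^af_1+y^{1-a}f_3,\qquad f_1,f_3\text{ holomorphic and even in }y .
\end{equation}
Thus the generators of the braid group satisfy $(T-e^{\pi ia})(T+e^{-\pi ia})=0$.

Since $a\notin\Q$, this Hecke algebra is semisimple, and its irreducible representations are the monodromy representations of the connections attached to the irreducible $E$ (see \cite{GGOR}). Put $Y_0=Y\prod_{j,i}(z_j-e_i)^{-b_i}$. Then $\mathcal U$ is a sum of subspaces, each with a basis formed by the components of a vector $\mathbf f$ such that $F=Y_0^{-1}\mathbf f$ is single-valued and equivariant for some $E$.

Near $y=0$ we have $Y_0=Cy^{a(j\,k)}G$, with $C$ constant and $G$ holomorphic and invertible. So $y^{-a(j\,k)}C^{-1}\mathbf f$ is single-valued, and by (\ref{eq:two}) it is holomorphic. By Hartogs' theorem $F$ is entire.

Near $z_j=\infty$ we have in the same way $Y_0=Cz_j^{aJ}G$ with $J=\sum_{k\ne j}(j\,k)$. Also $z_j^{b}\,\mathbf f$ is holomorphic there. The components of $\mathbf f$ are linearly independent and $F$ is single-valued. Hence $ac+b\in\Z$ for every eigenvalue $c$ of $J$. As $a\notin\Q$, there is only one eigenvalue, so the diagram is a rectangle and $d_E\in\Z$. Moreover $F=O(z_j^{d_E})$, so that $0\ne F\in V_E$. At most one rectangle can satisfy $d_E\in\Z$, and therefore $\psi\in W_E$.
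\end{proof}

\section{A Fuchsian equation for the joint eigenfunctions}\label{sec:ode}

\subsection{A space of ordinary differential operators}

Put
\[
\alpha=a-1-b=d+Na-1,\qquad \beta=\gamma_0-1-b=d+\nu-1 .
\]
For an operator $L$ in $z$ with polynomial coefficients, define polynomials $c_j^{(i)}(n)$ and $c_j(n)$ by
\[
L(z-e_i)^n=\sum_jc^{(i)}_j(n)(z-e_i)^{n-j},\qquad Lz^n=\sum_jc_j(n)z^{n+j}.
\]
Let $\mathcal M$ be the space of those $L$ for which, for all $j\ge1$,
\begin{align}
&(n-j+1)_j\,(n-j+\gamma_i)_j\ \text{ divides }\ c_j^{(i)}(n)\qquad(i=1,2,3),\label{eq:fin}\\
&(n-\alpha)_{j-1}\,(n-\beta)_j\ \text{ divides }\ c_j(n).\label{eq:inf}
\end{align}
For generic parameters, (\ref{eq:fin}) says that $L$ preserves $\C[[z-e_i]]$ and $(z-e_i)^{1-\gamma_i}\C[[z-e_i]]$. Likewise (\ref{eq:inf}) says that $L$ preserves $z^\beta\C[[1/z]]$ and maps $z^\alpha\C[[1/z]]$ into $z^{\alpha+1}\C[[1/z]]$.

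\begin{prop}\label{prop:M}
A non-zero $L\in\mathcal M$ is Fuchsian of even order $2k$, and its leading coefficient is a constant multiple of $R^k$. We have $c_j=c_j^{(i)}=0$ for $j>k$. If $L=R^k\partial_z^{2k}+\cdots$ with $k\ge1$, then
\begin{equation}\label{eq:top}
c_k(n)=\bigl(n+b+(k-1)a\bigr)(n-\alpha)_{k-1}(n-\beta)_k .
\end{equation}
\end{prop}

\begin{proof}
Let $m$ be the order of $L$. All $c_j^{(i)}$ and $c_j$ have degree at most $m$. Hence $c^{(i)}_j=0$ for $2j>m$, and $c_j=0$ for $2j-1>m$. So the leading coefficient is divisible by $R^{\lceil m/2\rceil}$ and has degree at most $m+\lceil m/2\rceil$. This forces $m=2k$ and gives the first assertions.

The exponents at $e_i$ are the roots of $c_k^{(i)}$, and they are all known from (\ref{eq:fin}). By Fuchs' relation the roots of the monic polynomial $c_k$ have sum $k(2-k-\gamma_1-\gamma_2-\gamma_3)=k(1-k-b+\beta)$. Removing the $2k-1$ roots given by (\ref{eq:inf}) leaves $-b-(k-1)a$.
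\end{proof}

\subsection{Restriction to a line}

Consider functions $f$ for which $\tilde f=(z_2\cdots z_N)^{-d}f$ is holomorphic in $z_1,1/z_2,\dots,1/z_N$ near a point $(z,\infty,\dots,\infty)$, and symmetric in $z_2,\dots,z_N$. The function $\Phi\cdot(z_2\cdots z_N)^d$ is a local gauge at $(y,0,\dots,0)$ for every $y\notin\Lambda$. So by proposition \ref{prop:local} the $Q_k$ preserve this class. We put
\[
(\rho f)(z)=\tilde f(z,\infty,\dots,\infty).
\]

\begin{thm}\label{thm:ode}
For all values of the parameters there are operators $L_0=1$ and $L_k=R^k\partial_z^{2k}+\cdots\in\mathcal M$ $(1\le k\le N)$, polynomial in the parameters, such that
\begin{equation}\label{eq:baxter}
\sum_{k=0}^NL_{N-k}\,\rho\,Q_k=0 .
\end{equation}
In particular, if $Q_kf=t_kf$ for all $k$, then $\rho f$ is annihilated by
\[
L(t)=L_N+t_1L_{N-1}+\dots+t_NL_0 .
\]
\end{thm}

\begin{proof}
Write $x=x_1$ and $\sigma_j'=\sigma_j(D_2^2,\dots,D_N^2)$, so that $\sigma_N'=0$. We use repeatedly that a polynomial of degree at most two in each variable, which is invariant under a Weyl group of type $B$, is a linear combination of elementary symmetric polynomials in the squares.

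\emph{Finite points.} Take $x^0=(y,0,\dots,0)$ with $y\notin\Lambda$. Here $D_1$ acts on $x_1$ only. Let $\phi_j$ be the restriction of $\sigma'_j\tilde f$ to the line $x_2=\dots=x_N=0$. Proposition \ref{prop:local} gives
\begin{equation}\label{eq:tri}
(-4)^k\rho Q_kf=\phi_k+\sum_{j<k}A_{kj}\phi_j\qquad(0\le k\le N),\qquad\phi_N=0 .
\end{equation}
Here $A_{kj}$ is an operator in $x$ of order at most two, and
\[
A_{k,k-1}=\partial_x^2+\dots=4R\,\partial_z^2+\cdots.
\]
Eliminating $\phi_0,\dots,\phi_{N-1}$ yields (\ref{eq:baxter}) locally. The $L_k$ so obtained are polynomials in the $A_{ij}$ and have the stated leading terms.

If $y=\omega_i$, put $v=x-\omega_i$. Each $A_{kj}$ is then a combination of $1$, $v\partial_v$ and $\partial_v^2+4b_iv^{-1}\partial_v$ with even holomorphic coefficients. So it preserves $\C[[v^2]]$ and $v^{1-4b_i}\C[[v^2]]$, and the same holds for the $L_k$.

For generic parameters the functions $\phi_0,\dots,\phi_{N-1}$ can be prescribed arbitrarily. To see this, take $\tilde f=\sum_jf_j(x)\sigma_j(x_2^2,\dots,x_N^2)$ and use (\ref{eq:norm}). By (\ref{eq:tri}) the functions $\rho Q_kf$ with $k<N$ are then arbitrary too. Hence a relation (\ref{eq:baxter}) with $L_0=1$ is unique, and the local operators glue to operators on the $z$-plane with entire coefficients. They satisfy (\ref{eq:fin}).

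\emph{The point at infinity.} Take $x^0=0$, the local gauge $\Phi\cdot(z_1\cdots z_N)^d$ and $\tilde f=(z_1\cdots z_N)^{-d}f$. The $D_j$ are now of type $B_N$. A germ at $(y,0,\dots,0)$ with small $y\ne0$ is extended by symmetry to the $W$-orbit of that point. Let $\phi_j^n$ and $\epsilon_j$ be the restrictions to the line of $D_1^n\sigma_j'\tilde f$ and of $\sigma_j(D_1^2,\dots,D_N^2)\tilde f$. Put $y_k=(-4)^kz^{-d}\rho Q_kf$ and $\phi_{-1}^2=0$. We claim that
\begin{align}
\epsilon_j&=\phi_j^0+\phi_{j-1}^2,\label{eq:r1}\\
\phi_j^1&=\Bigl(\partial_x+\frac{2Na}x\Bigr)\phi_j^0-\frac{2a(N-j)}x\,\epsilon_j,\label{eq:r2}\\
\phi_j^2&=\Bigl(\partial_x+\frac{2\nu-1}x\Bigr)\phi_j^1,\label{eq:r3}\\
y_k&=\epsilon_k+\sum_{j<k}\bigl(C_{kj}\epsilon_j+x^2u^0_{kj}\phi_j^0+xu^1_{kj}\phi_j^1+x^2u^2_{kj}\phi_j^2\bigr),\label{eq:r4}
\end{align}
where the $C_{kj}$ are constants and the $u_{kj}^n$ are even holomorphic functions of $x$.

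Relation (\ref{eq:r1}) is clear. The function $g=\sigma_j'\tilde f$ is even in every variable. So on the line $D_1g=\partial_xg+\frac{2a}x\sum_{i=1}^N(g-(1\,i)g)$. Also
\[
\sum_{i=1}^N(1\,i)g=(N-j)\,\sigma_j(D_1^2,\dots,D_N^2)\tilde f .
\]
This gives (\ref{eq:r2}). The function $D_1g$ is odd in $x_1$, so its images under the reflections in $x_1\pm x_i=0$ vanish on the line. This gives (\ref{eq:r3}), because $4b_0+2(N-1)a=2\nu-1$. For (\ref{eq:r4}), restrict $\sum c_m\xi^m$ in proposition \ref{prop:local} to the line and separate its value at $x=0$, which is $W$-invariant.

These relations express $\epsilon_j,\phi_j^0,\phi_j^1,\phi_j^2$ for $j<N$ successively in terms of $y_0,\dots,y_{N-1}$. Since $\phi_N^0=0$, they then express $y_N$. By uniqueness the result is (\ref{eq:baxter}). Hence the coefficients of $L_k$ are meromorphic at infinity, and so they are polynomials.

Write $\mathcal O_\mu=x^\mu\C[[x^2]]$. Then
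\[
z^{\beta-d}\C[[1/z]]=\mathcal O_{2-2\nu},\qquad z^{\alpha-d}\C[[1/z]]=\mathcal O_{2-2Na}.
\]
Suppose that $y_0,\dots,y_{N-1}\in\mathcal O_{2-2\nu}$. The operator in (\ref{eq:r3}) kills $x^{1-2\nu}$. So by induction
\[
\epsilon_j,\ \phi_j^0,\ \phi_j^2\in\mathcal O_{2-2\nu},\qquad\phi_j^1\in\mathcal O_{1-2\nu}\qquad(j<N),
\]
and $y_N\in\mathcal O_{2-2\nu}$. Suppose instead that $y_0,\dots,y_{N-1}\in\mathcal O_{2-2Na}$. The operator in (\ref{eq:r2}) kills $x^{-2Na}$. So by induction
\[
\epsilon_j\in\mathcal O_{2-2Na},\qquad\phi_j^0,\ \phi_j^2\in\mathcal O_{-2Na},\qquad\phi_j^1\in\mathcal O_{1-2Na}\qquad(j<N),
\]
and $y_N\in\mathcal O_{-2Na}$. Taking all but one of $y_0,\dots,y_{N-1}$ to be zero, we obtain (\ref{eq:inf}) for each $L_k$.

This proves the theorem for generic parameters. The construction is polynomial in the parameters, and divisibility by a monic polynomial is a closed condition. So it holds for all parameters.
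\end{proof}

\begin{rmk}
By proposition \ref{prop:M}, $L_0,\dots,L_N$ is a basis of the elements of $\mathcal M$ of order at most $2N$. Any other basis with the same leading terms satisfies (\ref{eq:baxter}) after $Q_k$ is replaced by $Q_k+\sum_{j<k}c_{kj}Q_j$ with suitable constants. So the equation can be found from the linear conditions (\ref{eq:fin}) and (\ref{eq:inf}), without Oshima's formula. For instance one may take
\begin{align*}
L_1&=R\Bigl(\partial_z^2+\sum_{i=1}^3\frac{\gamma_i}{z-e_i}\partial_z\Bigr)-b\beta z,\\
L_2&=L_1^2-a(a-1)\Bigl(zL_1+(2-\gamma_0)(R\partial_z-\beta z^2)-\beta z\sum_{i=1}^3\gamma_ie_i\Bigr).
\end{align*}
\end{rmk}

\section{Joint spectrum on the invariant space}\label{sec:spec}

Give $t_k$ the weight $k$, and put $t_0=1$ and $t_k=0$ for $k>N$. Write $L(t)z^n=\sum_{j\le N}C_j(n;t)z^{n+j}$. For $0\le r\le m$ put
\begin{gather*}
\varpi_r=(Na)_r(\nu)_r,\qquad\kappa_m=(Na)_{m-N+1}(\nu)_{m-N},\\
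\mu_{m,r}(t)=\frac{\kappa_m}{\varpi_r}\,C_{N-m+r}(d-r;t).
\end{gather*}
The coefficient of $z^{d+N-m}$ in $L(t)\sum_rq_rz^{d-r}$ is then
\begin{equation}\label{eq:row}
\kappa_m^{-1}\sum_{r=0}^m\mu_{m,r}(t)\,\varpi_rq_r .
\end{equation}

Each $\mu_{m,r}$ is a polynomial in $t$ and the parameters. Indeed, let $j=N-m+r$ and $n=d-r$. If $j\ge1$, then $(n-\alpha)_{j-1}(n-\beta)_j=-\varpi_r/\kappa_m$, and we use (\ref{eq:inf}). If $j\le0$, then $\kappa_m/\varpi_r$ is itself a polynomial. Proposition \ref{prop:M} gives
\[
\mu_{m,m}=m,\qquad\mu_{m,m-k}=(m-k+ka)\,t_k+(\text{terms of weight}<k).
\]
Define polynomials $G_m(t)$ by
\begin{equation}\label{eq:G}
G_0=1,\qquad mG_m=-\sum_{r<m}\mu_{m,r}G_r .
\end{equation}
Then $G_m$ has weight at most $m$. Its part $\bar G_m$ of weight $m$ satisfies $\sum_k(m-k+ka)t_k\bar G_{m-k}=0$, which means that
\begin{equation}\label{eq:gen}
\sum_{m\ge0}\bar G_my^m=(1+t_1y+\dots+t_Ny^N)^{-a}.
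\end{equation}

In the rest of this section we fix $d\in\Z_{\ge0}$, and the parameters vary in the corresponding hyperplane. The operators $Q_k$ make $\Vs$ a module over $\C[t]=\C[t_1,\dots,t_N]$. Put
\[
I_d=(G_{d+1},\dots,G_{d+N}),\qquad\Sigma=\{-m/j\ :\ 0\le m\le d,\ 1\le j\le N\}.
\]
For $i=0,1,2,3$ consider the condition
\begin{equation}\label{eq:corner}
\gamma_i+ja+m\ne0\qquad(0\le j<N,\ 0\le m<d).
\end{equation}
For $f\in\Vs$ let ${\rm ev}_i(f)=f(e_i,\dots,e_i)$ if $i\ne0$, and let ${\rm ev}_0(f)$ be the coefficient of $(z_1\cdots z_N)^d$.

\begin{prop}\label{prop:cyc}
If $a\notin\Sigma$ and (\ref{eq:corner}) holds for $i$, then ${\rm ev}_i$ generates the dual module $(\Vs)^*$.
\end{prop}

\begin{proof}
Let $f\ne0$, and take $x^0=(\omega_i,\dots,\omega_i)$. For $i\ne0$ use the local gauge $\Phi$ and $\tilde f=f$. For $i=0$ use $\Phi\cdot(z_1\cdots z_N)^d$ and $\tilde f=(z_1\cdots z_N)^{-d}f$. Let $f_0$ be the lowest homogeneous component of $\tilde f$ at $x^0$, of degree $2n$. It is a symmetric polynomial in the $(x_j-\omega_i)^2$, of degree at most $d$ in each of them.

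If $F\in\C[t]$ is homogeneous of weight $n$, proposition \ref{prop:local} gives
\[
(-4)^n\,{\rm ev}_i(F(Q)f)=\langle F(\sigma_1,\dots,\sigma_N),f_0\rangle ,
\]
where the $\sigma_k$ are taken in the squared variables and the bracket is the Dunkl pairing. Under our hypotheses the Jack polynomials $J_\lambda$ with $\lambda_1\le d$ are defined, and they span the symmetric polynomials of degree at most $d$ in each variable. Their norms (\ref{eq:norm}) are non-zero. So the right-hand side is non-zero for some $F$.
\end{proof}

\begin{thm}\label{thm:spec}
Let $d\in\Z_{\ge0}$.\\
(i) For all parameters, $G_m(Q_1,\dots,Q_N)$ vanishes on $\Vs$ for every $m>d$.\\
(ii) The algebra $\C[t]/I_d$ is finite-dimensional if and only if $a\notin\Sigma$. In that case its dimension is $\binom{N+d}N$, and the joint eigenvalues of $Q_1,\dots,Q_N$ on $\Vs$ are exactly the zeros of $I_d$, with the same multiplicities.\\
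(iii) If $a\notin\Sigma$ and (\ref{eq:corner}) holds for at least one $i$, then
\[
\Vs\cong\C[t_1,\dots,t_N]/(G_{d+1},\dots,G_{d+N})
\]
as $\C[t]$-modules. In particular the $Q_k$ generate a maximal commutative subalgebra of ${\rm End}\,\Vs$, and every joint eigenspace is a line.
\end{thm}

\begin{proof}
(i) The matrices of the $Q_k$ and the $G_m$ are polynomial in the parameters. So we may assume that $a$ and $\gamma_0$ are positive and generic. For $f\in\Vs$ write $\rho f=\sum_r\rho_r(f)z^{d-r}$. Then $\rho_0={\rm ev}_0$, and $\rho_r=0$ for $r>d$. By (\ref{eq:baxter}) and (\ref{eq:row}),
\[
\sum_{r=0}^m\varpi_r\,\rho_r(\mu_{m,r}(Q)f)=0\qquad(m\ge1).
\]
The $Q_k$ commute, so induction with (\ref{eq:G}) gives
\begin{equation}\label{eq:rho}
\varpi_m\,\rho_m(f)={\rm ev}_0(G_m(Q)f).
\end{equation}
For $m>d$ it follows that ${\rm ev}_0(F(Q)G_m(Q)f)=0$ for every $F\in\C[t]$. Hence $G_m(Q)f=0$ by proposition \ref{prop:cyc}.

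Next we compute the dimension. Suppose that $\bar G_{d+1},\dots,\bar G_{d+N}$ vanish at $t\ne0$. By their recursion, $\bar G_m(t)=0$ for all $m>d$. So the right-hand side of (\ref{eq:gen}) is a polynomial, of some degree $m\le d$. If $1+\sum t_ky^k$ has degree $j\ge1$, then $m=-ja$, and so $a\in\Sigma$. Conversely, if $a=-m/j\in\Sigma$, then the coefficients of $(1+y)^j$ give such a zero.

Thus for $a\notin\Sigma$ the polynomials $\bar G_{d+1},\dots,\bar G_{d+N}$ form a regular sequence. Hence $\C[t]/I_d$ has dimension $\prod_{k=1}^N(d+k)/k=\binom{N+d}N$, and monomials which form a basis modulo the $\bar G_{d+k}$ form a basis modulo $I_d$. The same monomials serve for nearby parameters. In this basis the matrices of multiplication by the $t_k$ depend holomorphically on the parameters.

(iii) By (i) and proposition \ref{prop:cyc} there is a surjection $\C[t]/I_d\to(\Vs)^*$. The dimensions agree, so it is an isomorphism. A finite-dimensional complete intersection is Gorenstein, so it is isomorphic to its dual as a module. This proves (iii).

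(ii) For generic parameters, (iii) gives
\[
\det\Bigl(s_0+\sum s_kQ_k\Bigm|\Vs\Bigr)=\det\Bigl(s_0+\sum s_kt_k\Bigm|\C[t]/I_d\Bigr).
\]
By continuity this identity holds whenever $a\notin\Sigma$. Its linear factors give the assertion on eigenvalues.

Finally let $a\in\Sigma$, and suppose that $I_d$ has finitely many zeros. Perturb the parameters so that $a\notin\Sigma$. The $\binom{N+d}N$ zeros of the perturbed ideal are joint eigenvalues, so they remain bounded and tend to zeros of $I_d$. The multiplicity of an isolated zero of $N$ equations in $N$ unknowns is conserved under perturbation. So the zeros of $I_d$ have total multiplicity $\binom{N+d}N$.

Now substitute $t_k=v_k^k$ and homogenize $G_{d+k}$ in degree $d+k$. We obtain $N$ hypersurfaces in $\mathbb P^N$. Their isolated affine intersections already have total multiplicity $\prod_k(d+k)$, and they also meet at infinity. This contradicts the refined B\'ezout theorem \cite[theorem 12.3]{Fu}, by which every component of the intersection contributes a positive amount to $\prod_k(d+k)$.
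\end{proof}

For $a\in\Sigma$ the joint spectrum is the limit of the one described in (ii), because the matrices of the $Q_k$ are polynomial in the parameters. The theorem can be restated as the completeness of a Bethe ansatz.

\begin{cor}\label{cor:bethe}
Assume that $a\notin\Sigma$, $Na\notin\{1,\dots,N-2\}$ and $\nu\notin\{1-d,\dots,N-1\}$. Then $t$ is a joint eigenvalue on $\Vs$ if and only if $L(t)$ annihilates a non-zero polynomial of degree at most $d$. This polynomial is unique up to a scalar and has degree $d$. If $w_1,\dots,w_d$ are its roots, then the eigenvalue of $\mathcal H$ is
\[
Nd\sum_{i=1}^3\gamma_ie_i-N\nu\sum_{j=1}^dw_j .
\]
\end{cor}

\begin{proof}
The numbers $\kappa_1,\dots,\kappa_{d+N}$ and $\varpi_0,\dots,\varpi_d$ are finite and non-zero. By (\ref{eq:row}), $\sum_{r\le d}q_rz^{d-r}$ is a solution if and only if $\varpi_rq_r=q_0G_r(t)$ for $r\le d$ and $q_0G_r(t)=0$ for $d<r\le d+N$. Now apply theorem \ref{thm:spec} (ii).

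A direct calculation gives ${\rm ev}_0(\mathcal Hf)=N\nu\rho_1(f)+Nd\sum\gamma_ie_i\,{\rm ev}_0(f)$. With (\ref{eq:rho}) and proposition \ref{prop:cyc} this shows that $G_1(Q)=a(\mathcal H-Nd\sum\gamma_ie_i)$ on $\Vs$ for generic parameters, and hence for all. Since $G_1(t)=-Na\nu\sum w_j$, the formula follows.
\end{proof}

\begin{rmk}
As a check, let $N=2$, $d=1$, $R=z^3-c$ and $\gamma_1=\gamma_2=\gamma_3$. With $L_1,L_2$ as above and generic parameters, $z-w$ is annihilated by some $L(t)$ exactly when $2\nu^2w^3=-ac\gamma_0$. So the eigenvalues $-2\nu w$ of $\mathcal H$ are the cube roots of $4ac\gamma_0\nu$. This agrees with the direct action $1\mapsto\gamma_0(z_1+z_2)$, $z_1+z_2\mapsto2\nu z_1z_2$, $z_1z_2\mapsto2ac$.
\end{rmk}

\section{Joint spectrum on the $L^2$ space}\label{sec:L2}

In this section $l,l_0,l_1\ge0$ and $l_2,l_3\in\R$, and we take $a=l+1$, $2b_0=l_0+1$, $2b_1=l_1+1$. The nome $p=e^{\pi i\tau}$ lies in $[0,1)$. At $p=0$ the propositions of section \ref{sec:model} hold with the same proofs, and only the real mirrors remain. Put
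\begin{gather*}
\mathcal C=\{\tfrac12>x_1>\dots>x_N>0\},\\
\Phi_T=\prod_j(\sin\pi x_j)^{2b_0}(\cos\pi x_j)^{2b_1}\prod_{j<k}\bigl(\sin\pi(x_j-x_k)\sin\pi(x_j+x_k)\bigr)^a .
\end{gather*}
A function on $\mathcal C$ is \emph{regular} if it is $\Phi_T$ times a real-analytic function on $\R^N$ which is invariant under $W\ltimes\Z^N$.

Since $\Phi_T$ is a local gauge at every real point, the $P_k$ preserve the regular functions. They are symmetric on them for the inner product of $L^2(\mathcal C)$. For large $a,b_0,b_1$ this follows by integration by parts. In general it follows by analytic continuation, because $\Phi_T^{-1}P_k\Phi_T$ is polynomial in the parameters.

By the joint eigenvalue $t$ of $\psi$ we mean that $P_k\psi=(-4)^kt_k\psi$ for all $k$. Fix $t\in\C^N$. For $x^0\in\overline{\mathcal C}$ let $\mathcal S(x^0)$ be the space of joint eigenfunctions $\psi$ on $\mathcal C$ with eigenvalue $t$ for which $\psi/\Phi_T$ extends to a holomorphic $W_0$-invariant germ at $x^0$.

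\begin{prop}\label{prop:S}
The space $\mathcal S(x^0)$ has dimension $|W|/|W_0|$, and it depends only on the open face of $\overline{\mathcal C}$ which contains $x^0$. It is the intersection of the spaces belonging to the walls through $x^0$. If $0\ne\psi\in\mathcal S(0)$, then $\psi/\Phi_T$ does not vanish at $0$.
\end{prop}

\begin{proof}
Let $\mathbf e$ be the Euler field centred at $x^0$, and put $\Omega=\sum g_\eta(1-S_\eta)$. All $g_\eta$ are positive. So $\Omega$ is positive semidefinite in an invariant metric, and its kernel consists of the $W_0$-invariant vectors. This kernel has dimension $|W|/|W_0|$. For $x^0=0$ it is spanned by the first basis vector.

Contracting (\ref{eq:system}) with $\mathbf e$ gives $(\mathbf e+\Omega)\Psi=A(\mathbf e)\Psi$, where $A(\mathbf e)$ vanishes at $x^0$. We have $\|(n+\Omega)^{-1}\|\le1/n$ for $n\ge1$. By the method of majorants, evaluation at $x^0$ identifies the holomorphic solutions of this equation with $\ker\Omega$.

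For such a solution let $\Theta$ be the difference of the two sides of (\ref{eq:system}). Integrability and Cartan's formula give $({\rm Lie}_{\mathbf e}+\Omega-A(\mathbf e))\Theta=0$. Because $\Psi(x^0)$ is invariant, $\Theta$ is a sum of homogeneous rational forms of positive degree. A lowest component of degree $n$ would be killed by $n+\Omega$, so $\Theta=0$. By uniqueness $\Psi$ is equivariant, so its first component is invariant. This proves the dimension formula and the last assertion.

We have $\mathcal S(x^0)\subset\mathcal S(x)$ for $x$ near $x^0$, and the dimensions agree on the same face. So $\mathcal S$ is constant on each face.

Suppose that $\psi$ belongs to the spaces of all walls through $x^0$. The fundamental group of $(B\setminus\text{mirrors})/W_0$ is generated by half turns about these walls \cite{Br}, and each of them fixes $\psi/\Phi_T$. So this function extends to an invariant function on $B\setminus\text{mirrors}$. It is holomorphic at some point of each mirror, and hence on $B$ by Hartogs' theorem.
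\end{proof}

Let $p>0$. By (\ref{eq:top}) the solutions of $L(t)q=0$ behave at infinity like $z^n$, where $n$ is one of
\[
d,\qquad\alpha,\dots,\alpha-N+2,\qquad\beta,\dots,\beta-N+1 .
\]
Since $Na\ge N$ and $\nu>N$, the exponent $d$ is smaller than all the others. So there is a unique solution $q_t=z^d(1+O(1/z))$, and we continue it along the interval $(e_1,\infty)$.

\begin{thm}\label{thm:L2}
(i) The space $L^2(\mathcal C)$ has an orthonormal basis of regular joint eigenfunctions $\psi_\lambda(x;p)$, indexed by the partitions with at most $N$ parts, such that $\psi_\lambda(x;0)/\Phi_T$ is the normalized Jacobi polynomial. The joint eigenvalues are real and pairwise distinct. Each eigenfunction and its joint eigenvalue extend holomorphically in $p$ to a neighbourhood of $[0,1)$.\\
(ii) Let $p>0$, with $d$ arbitrary. Then $t\in\C^N$ is one of these joint eigenvalues if and only if $q_t$ extends holomorphically to $z=e_1$.\\
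(iii) If $p>0$ and $d\in\Z_{\ge0}$, then $\Ws$ is spanned by the $\psi_\lambda$ with $\lambda_1\le d$. In particular $I_d$ has $\binom{N+d}N$ distinct real zeros.
\end{thm}

\begin{proof}
(i) We divide all functions by $\Phi_T$ and write $H=H_T+V_p$, where $H_T$ is the value at $p=0$. The potential $V_p$ is invariant. It is holomorphic for $p$ near any compact subinterval of $[0,1)$ and $x$ in a strip around $\R^N$.

The normalized Jacobi polynomials form an orthonormal eigenbasis of $H_T$, with eigenvalues tending to infinity. They diagonalize every invariant differential operator with trigonometric coefficients which commutes with $H_T$, and in particular the $P_k$ at $p=0$ (see \cite[part I]{HS}). Those with $\lambda_1\le n$ span the space $\mathcal P_n$ of invariant trigonometric polynomials of degree at most $n$ in each variable.

Let $X_\varepsilon$ be the Hilbert space of Jacobi series with $\sum e^{2\varepsilon\lambda_1}|c_\lambda|^2<\infty$. Let $f\in\mathcal P_n$ with $n\ge1$. By Bernstein's inequality $|f|\ge\frac12\|f\|_\infty$ on a ball of radius ${\rm const}/n$. So $\|f\|_\infty\le Cn^K\|f\|_{X_0}$, with $C,K$ independent of $n$. Also $|f(x)|\le e^{2\pi n\sum|{\rm Im}\,x_j|}\|f\|_\infty$. Hence for $\varepsilon>0$ the space $X_\varepsilon$ embeds continuously into the bounded holomorphic functions on a strip.

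Split the Fourier series of $V_p$ as $\sum_nV_{p,n}$, with $V_{p,n}\in\mathcal P_n$ and $\|V_{p,n}\|_\infty\le Ce^{-cn}$. The matrix elements of $V_{p,n}$ vanish when $|\lambda_1-\mu_1|>n$. So its norm on $X_\varepsilon$ is at most $(2n+1)e^{\varepsilon n}\|V_{p,n}\|_\infty$. Thus for $0\le\varepsilon<c$, $V_p$ is a holomorphic family of bounded operators on $X_\varepsilon$, and $H$ has compact resolvent there. By the Fredholm alternative the resolvent on $X_0$ restricts to the resolvent on $X_\varepsilon$.

Fix $p_0\in[0,1)$ and an eigenvalue of $H$ at $p_0$. For $p$ near $p_0$, the Riesz projection for a small circle around this eigenvalue has finite rank and preserves the dense subspace $X_\varepsilon$. So its range lies in $X_\varepsilon$, and it has a basis of regular functions depending holomorphically on $p$. For real $p$ the $P_k$ preserve this range and act on it by commuting symmetric operators. Their matrices extend holomorphically in $p$, as one sees by evaluating the basis at suitable points of $\mathcal C$.

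The joint spectrum is simple, because $\dim\mathcal S(0)=1$. So a suitable linear combination of these matrices has simple eigenvalues at $p_0$, and the joint eigenvectors and eigenvalues are holomorphic near $p_0$. We normalize them to be real, of norm one, and positive at the origin. Along a branch, the derivative of the eigenvalue of $H$ is bounded by $\|\partial_pV_p\|_\infty$. Hence every branch continues over the whole of $[0,1)$. This proves (i).

(ii) Let $\psi$ span $\mathcal S(0)$. By theorem \ref{thm:ode} and proposition \ref{prop:S}, $\rho(\psi/\Phi)$ is a non-zero multiple of $q_t$. If $t$ is a joint eigenvalue, then $\psi$ is regular, and so $q_t$ is holomorphic at $e_1$.

For the converse let $v=(\frac12,0,\dots,0)$, and let $\mathcal S'$ be the space belonging to the open edge from $0$ to $v$. It contains $\mathcal S(0)$ and $\mathcal S(v)$. We claim that $\psi'\mapsto\rho(\psi'/\Phi)$ is injective on $\mathcal S'$. Otherwise some non-zero joint eigenfunction, written in a local gauge, vanishes on the edge. Let $f_0$ be its lowest homogeneous component in $x_2,\dots,x_N$, which has positive degree. By proposition \ref{prop:local}, $\sigma_k(D_2^2,\dots,D_N^2)f_0=0$ for $1\le k<N$. This contradicts (\ref{eq:norm}) for $n=N-1$.

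By proposition \ref{prop:S}, $\dim\mathcal S(v)=N$. The image of $\mathcal S(v)$ consists of solutions of $L(t)q=0$ which are holomorphic at $e_1$. There are at most $N$ independent such solutions, because the indicial polynomial $(n-N+1)_N(n-N+\gamma_1)_N$ has no root $n\ge N$. So all of them come from $\mathcal S(v)$.

If $q_t$ is holomorphic at $e_1$, injectivity now gives $\psi\in\mathcal S(v)$. Every wall of $\mathcal C$ passes through $0$ or $v$. Hence $\psi$ is regular, by proposition \ref{prop:S}. It is orthogonal to every $\psi_\lambda$ whose joint eigenvalue differs from $t$. By completeness $t$ is one of the joint eigenvalues.

(iii) Put $u_j=1/(z_j-e_3)$. The space $\Ws$ consists of the products of $\Phi\prod_ju_j^{-d}$ with the symmetric polynomials of degree at most $d$ in each $u_j$. The quotient $\Phi\prod_ju_j^{-d}/\Phi_T$ is invariant, analytic and nowhere zero for $(x,p)\in\R^N\times[0,1)$. At $p=0$ it is constant, and $u_j=\pi^{-2}\sin^2\pi x_j$.

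So $\Ws$ is a continuous family of spaces of regular functions, equal to $\Phi_T\mathcal P_d$ at $p=0$. It is invariant under the $P_k$, so it is spanned by some of the $\psi_\lambda$. The norm of the projection of $\psi_\lambda$ to it is continuous in $p$ and takes only the values $0$ and $1$. Hence $\psi_\lambda\in\Ws$ if and only if $\lambda_1\le d$. The last assertion follows from theorem \ref{thm:spec} (ii).
\end{proof}

\section{Concluding remarks}

The invariance theorem of \cite{T1} is the first member of a family indexed by rectangles, and the spectrum on its space is governed by one ordinary differential equation. For repulsive couplings this equation governs the whole $L^2$ spectrum as well.

Some questions remain. Theorem \ref{thm:conv} uses the semisimplicity of the Hecke algebra, and we have no converse for rational $l$. For $a\in\Sigma$ we obtain the spectrum on $\Vs$ only as a limit, and theorem \ref{thm:spec} (ii) shows that the ideal $I_d$ cannot give it directly. We have not determined the spectrum on $W_E$ when $r,s\ge2$. Finally, the operators $L_k$ are specified by finitely many linear conditions, but we do not have a closed formula for general $k$.

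\appendix
\section{}

We collect the facts on Dunkl operators which are used above. The $D_j$ commute, are $W_0$-equivariant and preserve holomorphic functions \cite{Du}. With $\Phi_\circ=\prod_\eta\eta^{g_\eta}$, on invariant functions we have
\begin{equation}\label{eq:lap}
\sum_jD_j^2=\Phi_\circ^{-1}\Bigl(\sum_j\partial_j^2-\sum_\eta g_\eta(g_\eta-1)\frac{\sum_j(\partial_j\eta)^2}{\eta^2}\Bigr)\Phi_\circ .
\end{equation}

Consider type $B_n$, with multiplicity $a$ on $x_j\pm x_k=0$ and multiplicity $\gamma-\frac12$ on $x_j=0$. The Dunkl pairing of two polynomials is $\langle f,g\rangle=(f(D)g)(0)$. Let $J_\lambda$ be the monic Jack polynomial with parameter $1/a$ in $x_1^2,\dots,x_n^2$. For a box $(i,j)$ of $\lambda$ put $\mathsf a=\lambda_i-j$ and $\mathsf l=\lambda_j'-i$. The polynomial $J_\lambda$ is defined when all the numbers $\mathsf a+(\mathsf l+1)a$ are non-zero. The $J_\lambda$ are mutually orthogonal, and
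\begin{equation}\label{eq:norm}
\begin{split}
\langle J_\lambda,J_\lambda\rangle=4^{|\lambda|}\prod_{(i,j)\in\lambda}&\bigl(j-1+(n-i+1)a\bigr)\\
&\times\bigl(j-1+\gamma+(n-i)a\bigr)\,\frac{\mathsf a+1+\mathsf la}{\mathsf a+(\mathsf l+1)a}.
\end{split}
\end{equation}
This is equivalent to the expansion of the Bessel function of type $B$ as a ${}_0F_1$ series \cite{BF}; see also \cite{RV}. In particular the pairing is positive definite on real invariant polynomials when $a,\gamma>0$.

\end{document}
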